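# Sharp Thresholds for Majority Consensus with Continual Population Growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two species that duplicate and annihilate each other on contact form a simple protocol for majority consensus. For an initial population $n$, Cho et al. proved that an initial gap of $\Omega(\sqrt{n\log n})$ suffices with high probability. Függer, Nowak, and Rybicki then placed the required gap between $\Omega(\sqrt{\log n})$ and $O(\log^2 n)$ and asked for its true order. We show that it is $\Theta(\log n)$. More generally, we determine the failure probability up to absolute constants in the exponent, for every population, every gap, and all rate constants. For fixed rate constants, we find the exact leading term of the exponent for all gaps. We also find the probability itself up to a factor $1+o(1)$ wherever it is polynomially small, which locates the threshold within an additive constant. Sharp thresholds persist under unequal growth rates and individual deaths.

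## 1 Introduction

When a computation is distributed among engineered bacteria, the agents keep reproducing while they compute. Every cell division perturbs the species counts that encode a signal. Such circuits therefore need amplifiers, which turn a small difference between two counts into an unambiguous output. Majority consensus formalizes this task: of two competing species, only the initially larger one should survive.

Cho, Függer, Hopper, Kushwaha, Nowak, and Soubeyran [4] proposed the *A-B protocol* for this purpose. Both species duplicate at rate $\gamma$, and they destroy each other through the reaction $A+B\to\emptyset$ at rate $\delta$. For initial population $n$ and initial gap $\Delta$, their main theorem bounds the failure probability by $e^{-\Omega(\Delta^2/n)}$. It also shows that consensus takes constant expected time, and time $O(\log n)$ with high probability. In this work we determine how small a gap the protocol can amplify.

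**Majority by competition.** In populations of constant size, simple approximate-majority protocols succeed from a gap of about $\sqrt{n\log n}$; see Angluin *et al.* [2] and Condon *et al.* [5]. Competition in which one of the two opponents survives was studied by Ridler-Rowe [8]. Andaur *et al.* [1] showed that a gap of $\Omega(\sqrt{n\log n})$ suffices for such competition under resource-limited growth.

The closest work to ours is by Függer, Nowak, and Rybicki [7]. They add individual deaths to the A-B protocol and keep the rate constants fixed. They observe that only individual births and deaths move the gap, and that few of these occur before consensus. They prove that a gap of $\Omega(\log^2 n)$ suffices for failure probability $1/n$, and that a gap of $\Omega(\sqrt{\log n})$ is necessary. These are the best bounds we know of, and finding the tight threshold is the first open problem in [7, Section 1.6].

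**Failure probabilities in birth systems.** We prove two theorems.

(i) We give matching upper and lower bounds on the failure probability of the A-B protocol that are uniform in $n$, $\Delta$, and $\rho=\gamma/\delta$ (Theorem 1). For $\rho=\Omega(1)$, the gap needed for success with high probability has order
$$\sqrt{\rho\,\log(1+n/\rho)\,\log n}\,.$$
This is $\log n$ for fixed rate constants and $\sqrt{n\log n}$ for $\rho\ge n$. Both regimes are relevant: the bacterial simulations in [4] use a ratio $\rho$ comparable to the population size.

(ii) For fixed rate constants we obtain sharp asymptotics (Theorem 10). Here we allow individual deaths, as in [7], and unequal growth rates, which [4] left open. For the A-B protocol, the least gap that gives failure probability $n^{-\alpha}$ is $\kappa\ln n-\kappa'\ln\ln n+O(1)$, with explicit $\kappa$ and $\kappa'$. From a logarithmic gap, consensus takes constant time with high probability.

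From [4] we take the bound on the expected consensus time and the comparison with Yule processes, and we reprove both briefly. The idea that the noise comes from a few individual reactions is due to [7]. Our precise estimate has the shape familiar from mod-$\phi$ convergence [6], namely an infinitely divisible tail times a limiting function, but we derive it directly.

**Organization.** Section 2 describes the model. Section 3 proves the bounds that are uniform in all parameters. Section 4 derives the sharp asymptotics for fixed rate constants. Section 5 summarizes the results and states what remains open.

## 2 Model

An event holds *with high probability* if it fails with probability $O(n^{-c})$ for some $c>0$, where $n$ is the total initial population. We write $f\sim g$ if $f/g\to1$, and $x_+=\max\{x,0\}$. The letters $c$ and $C$ denote positive constants that may change from line to line. They are absolute in Section 3. In Section 4 they may depend on the rate constants and on other parameters that are held fixed.

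### 2.1 Chemical Reaction Networks

We use stochastic mass-action kinetics in unit volume. A reaction with one reactant fires at its rate constant times the count of that reactant. A reaction with two distinct reactants fires at its rate constant times the product of their counts. The counts then form a continuous-time Markov chain. Its *jump chain* is the sequence of states that it visits.

### 2.2 Birth Systems

In a birth system every species duplicates. We consider the reactions
$$A\xrightarrow{\gamma_A}2A,\qquad B\xrightarrow{\gamma_B}2B,\qquad A\xrightarrow{\mu_A}\emptyset,\qquad B\xrightarrow{\mu_B}\emptyset,\qquad A+B\xrightarrow{\delta}\emptyset, \tag{1}$$
where $\gamma_A,\gamma_B,\delta>0$ and $\mu_A,\mu_B\ge0$. We call them births, deaths, and annihilation. The *A-B protocol* is the case $\gamma_A=\gamma_B=\gamma$ and $\mu_A=\mu_B=0$. The case $\gamma_A=\gamma_B$ and $\mu_A=\mu_B$ is the model of [7] with self-destructive, purely interspecific competition.

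We rescale time so that $\delta=1$. In the A-B protocol, both birth rates are then $\rho=\gamma/\delta$.

For an initial state $(a,b)$, we put $n=a+b$ and $\Delta=a-b$. *Consensus* is reached at the first time $T$ at which $A(T)=0$ or $B(T)=0$. We study
$$u=u(a,b)=\mathbb P\big(A(T)=0\big).$$
For $a>b$, this is the probability of failing to reach majority consensus. Simultaneous extinction counts as a failure.

## 3 Majority Consensus

Our first result covers the entire parameter range of the A-B protocol.

**Theorem 1.** *There are absolute constants $c,C>0$ such that, for all $\gamma,\delta>0$ and all $a>b\ge1$, the failure probability of the A-B protocol satisfies*
$$e^{-C(1+\Phi)}\le u\le e^{-c\Phi},\qquad\text{where}\quad \Phi=\Delta\ln\Big(1+\frac{\Delta}{V}\Big),\quad V=\rho\ln\Big(1+\frac{n}{\rho+\Delta}\Big).$$

**Corollary 2.** *Let $\rho=\Omega(1)$, possibly depending on $n$. The A-B protocol reaches majority consensus with high probability if and only if $\Delta=\Omega\big(\sqrt{\rho\log(1+n/\rho)\log n}\big)$. For fixed rate constants, the condition is $\Delta=\Omega(\log n)$.*

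Since $V\le n$, we always have $\Phi\ge\Delta^2/(2n)$, so Theorem 1 contains the bound of [4]. It also shows that this bound has the right exponent, up to a constant factor, when $\rho\ge n$.

We first set up the chain and bound the consensus time. We then prove the upper and lower bounds. Lemmas 3, 4, 7, and 8 are stated for general rates because Section 4 uses them again.

### 3.1 Markov-Chain Model

The generator of (1) is
$$\begin{aligned}\mathcal Gf(a,b)={}&\gamma_Aa\,[f(a+1,b)-f(a,b)]+\mu_Aa\,[f(a-1,b)-f(a,b)]\\ &+\gamma_Bb\,[f(a,b+1)-f(a,b)]+\mu_Bb\,[f(a,b-1)-f(a,b)]\\ &+ab\,[f(a-1,b-1)-f(a,b)].\end{aligned}$$
The chain does not explode, since its total population is dominated by a Yule process.

For $a,b\ge1$, the jump chain chooses among these five transitions with weights $\gamma_A/b$, $\mu_A/b$, $\gamma_B/a$, $\mu_B/a$, and $1$. With $s=\gamma_A+\mu_A+\gamma_B+\mu_B$, the total weight is at most $1+s/\min\{a,b\}$. Define $\Pi(m)=\prod_{i=1}^m(1+s/i)$. Then
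$$\ln\Pi(m)\le\int_0^m\ln(1+s/x)\,dx\le s+s\ln(1+m/s). \tag{2}$$

### 3.2 Time to Reach Consensus

The following bound was proved in [4] for the A-B protocol, using the same dominating birth and death rates.

**Lemma 3.** *With $\bar\gamma=\max\{\gamma_A,\gamma_B\}$, we have $\mathbb E\,T\le e^{\bar\gamma}\pi^2/6$.*

*Proof.* For $m\ge1$, put
$$\varphi_m=\sum_{k\ge0}\frac{\bar\gamma^k(m-1)!}{(m+k)!\,(m+k)}\le\frac{e^{\bar\gamma}}{m^2}.$$
Then $m^2\varphi_m=1+\bar\gamma m\varphi_{m+1}$. When $\min\{A,B\}=m\ge1$, this minimum increases at rate at most $\bar\gamma m$ and decreases at rate at least $m^2$. Hence $F(a,b)=\sum_{m\le\min\{a,b\}}\varphi_m$ satisfies $\mathcal GF\le-1$ before consensus. Dynkin's formula gives $\mathbb E\,T\le\sup F$. ∎

In particular, $T$ is finite almost surely. We have $\mathcal Gu=0$ for $a,b\ge1$, with boundary values $u(0,b)=1$ for $b\ge0$ and $u(a,0)=0$ for $a\ge1$.

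### 3.3 Probability of Reaching Majority Consensus

For $a>b\ge1$ we use the abbreviations
$$W=\rho\ln(1+n/\rho),\qquad \lambda=\ln(en/\Delta).$$
Since $W-V\le\rho\ln(1+\Delta/\rho)\le\Delta$, we have
$$V\le W\le\min\{n,\,V+\Delta\},\qquad V\le\rho\lambda. \tag{3}$$

**Upper bounds.** Each upper bound comes from an explicit supermartingale. For a set $\Omega$ of states, its *exit states* are the states outside $\Omega$ that can be reached from it in one transition.

**Lemma 4.** *Let $\Omega\subseteq\{a,b\ge1\}$ have exit time $\tau$, and let $f\ge0$ satisfy $\mathcal Gf\le0$ on $\Omega$. Then $\mathbb E f(A(\tau),B(\tau))\le f(a,b)$ for $(a,b)\in\Omega$. If $u\le Kf$ on the exit states, then $u\le Kf$ on $\Omega$.*

*Proof.* We have $\tau\le T<\infty$. Evaluated along the chain stopped at $\tau$, the function $f$ is a nonnegative supermartingale and $u$ is a bounded martingale. Optional stopping gives both claims. ∎

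The next lemma is the Yule bound of [4]; see [3] for the related first-passage problem in Pólya urns.

**Lemma 5.** *In the A-B protocol, $u\le e^{-\Delta^2/(2n)}$ for $a>b\ge1$.*

*Proof.* For $a\ge b\ge1$, let $Y(a,b)=2\,\mathbb P(\mathrm{Beta}(a,b)\le1/2)$, and let $Y(a,0)=0$. The law $\mathrm{Beta}(a,b)$ is the mixture of $\mathrm{Beta}(a+1,b)$ and $\mathrm{Beta}(a,b+1)$ with weights $a/n$ and $b/n$. The birth terms in $\mathcal GY$ therefore cancel.

Let $(X_k)$ be a simple random walk. By the order-statistics representation of the beta law and the reflection principle,
$$Y(a,b)=2\,\mathbb P(X_{n-1}\ge\Delta+1)=\mathbb P\Big(\max_{k\le n-1}X_k\ge\Delta\Big).$$
Thus $Y(a-1,b-1)\le Y(a,b)$, and $Y=1$ on the diagonal. Lemma 4 with $\Omega=\{a>b\ge1\}$ gives $u\le Y$. Hoeffding's maximal inequality bounds $Y$ as claimed. ∎

We use Lemma 5 only once the population has dropped to order $\rho$. Above that level, annihilation is fast enough to give a better bound.

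**Lemma 6.** *In the A-B protocol, $u\le\exp\big(-c\Delta^2/(W+\Delta)\big)$ for $a>b\ge1$.*

*Proof.* It suffices to show that
$$u\le\exp(-\theta\Delta+C\theta^2W)\qquad\text{for }0<\theta\le\ln2,$$
since we can then take $\theta=\min\{\ln2,\Delta/(2CW)\}$. Let $M=\lfloor4\rho\rfloor$. Lemma 5 implies $u\le e^{-\theta\Delta+\theta^2n/2}$. This settles the case $a\le M$, in which $n\le8\rho$ and so $n\le CW$.

Now let $a>M$, and put $p=2\rho(1-e^{-\theta})(e^\theta-1)$. Then $p\le\rho$, $p\le3\rho\theta^2$, and $p\le2\rho(1-e^{-\theta})$. Define
$$f(a,b)=e^{-\theta(a-b)}g(a),\qquad g(a)=\prod_{i=M+1}^a(1-p/i)^{-1}.$$
On $\Omega=\{a>M,\ a>b\ge1\}$ we have $g(a+1)/g(a)\le1+2p/(a+1)$. Therefore
$$\begin{aligned}\mathcal Gf/f&\le\rho a(e^{-\theta}-1)+2\rho p+\rho b(e^\theta-1)-bp\\ &=-\rho(a-b)(1-e^{-\theta})-bp/2+2\rho p\ \le\ p\,(2\rho-a/2)\ \le\ 0.\end{aligned}$$

There are three kinds of exit states. On the diagonal we have $f\ge1$. For $b=0$ we have $u=0$. For $a=M>b$, Lemma 5 gives $u\le e^{\theta^2M}f$. Hence $u\le e^{4\rho\theta^2}f$ on $\Omega$.

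Finally, $\ln g(a)\le2p\,(1+\ln(n/\rho))$. Because $n>4\rho$, both this quantity and $4\rho\theta^2$ are at most $C\theta^2W$. ∎

For large gaps the tail is lighter than exponential.

**Lemma 7.** *If $\mu_A=0$ and $a>b\ge1$, then $u\le(30\gamma_B\lambda/\Delta)^\Delta$.*

*Proof.* Put $K=2\gamma_B$ and $p=\Delta/\lambda$. We may assume $p\ge2K$, since otherwise the bound exceeds $1$. Define $f(a,b)=\phi(a-b)\,g(a)$, where
$$\phi(d)=\prod_{j=1}^d\frac{K}{\min\{j,p\}},\qquad g(a)=\prod_{j=1}^a\Big(1-\tfrac12\min\{1,p/j\}\Big)^{-1}.$$
Let $\Omega=\{a-b\ge2K,\ b\ge1\}$, which contains the initial state.

On $\Omega$, raising the gap multiplies $\phi$ by at most $1/2$, and raising $a$ multiplies $g$ by at most $2$. So births of $A$ and deaths of $B$ do not increase $f$. Births of $B$ contribute at most $\gamma_Bb\min\{a,p\}/K=\frac b2\min\{a,p\}$ to $\mathcal Gf/f$. Annihilation contributes exactly $-\frac b2\min\{a,p\}$. Thus $\mathcal Gf\le0$.

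In an exit state, either $u=0$ or the gap $d$ satisfies $0\le d<2K$. In the latter case $f\ge2^{-d}\ge2^{-\Delta}$. Lemma 4 gives $u\le2^\Delta\phi(\Delta)g(a)$.

Since $p^k/k!\le e^p$ for all $k$, we have $\phi(\Delta)\le e^p(K/p)^\Delta$. Moreover,
$$\ln g(a)\le\int_0^n\min\{1,p/x\}\,dx=p\,(\lambda+\ln\lambda).$$
As $p\,(1+\lambda+\ln\lambda)\le2\Delta$, we obtain $u\le(2e^2K/p)^\Delta$. The lemma follows from $4e^2<30$. ∎

**Lower bounds.** For large gaps, we count failing executions directly.

**Lemma 8.** *For all rates and $a>b\ge1$, we have $u\ge\Pi(n)^{-3}\big(\gamma_B\lambda/(6\Delta)\big)^\Delta$.*

*Proof.* Consider the executions that consist of $a$ annihilations and $\Delta$ births of $B$, with all births occurring while $A>\Delta$. Each of them reaches consensus in state $(0,0)$. They correspond to the multisets of size $\Delta$ in $\{\Delta+1,\dots,a\}$, by recording the value of $A$ at each birth.

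Along such an execution we have $B\le A$. The $i$-th birth occurs with $B\ge i$. The annihilation at $A=j$ occurs with $B\ge j-\Delta$ if $j>\Delta$, and with $B=j$ otherwise. So the product of the total weights of the states visited is at most $\Pi(n)^3$.

A birth at $A=j$ has weight $\gamma_B/j$. Summing the product of these weights over all multisets gives at least
$$\gamma_B^\Delta\max\Big\{(\Delta+1)^{-\Delta},\ \frac1{\Delta!}\Big(\sum_{j=\Delta+1}^a\frac1j\Big)^{\Delta}\Big\}\ \ge\ \Big(\frac{\gamma_B}{\Delta}\max\Big\{\frac12,\ \lambda-1-\ln4\Big\}\Big)^{\Delta}.$$
The last maximum is at least $\lambda/6$. ∎

For small gaps, we use a change of measure.

**Lemma 9.** *In the A-B protocol, if $1\le\Delta\le W/400$, then $u\ge\exp\big(-C(1+\Delta^2/W)\big)$.*

*Proof.* Write $D=A-B$ and $S=A+B$. Put
$$R=\Delta+\sqrt W,\qquad \epsilon=4R/W,\qquad N=\lceil W/8\rceil.$$
Since $W\ge400$, we have $\epsilon<1/4$ and $N\le W/7$. Stop the jump chain as soon as $D=0$, or $D\ge R$, or $S<W/4$, or $N$ births have occurred. Before it stops we have $0<D/S<\epsilon$, so both species are present. Let $E$ be the event that it stops with $D=0$. By symmetry, $u\ge\mathbb P(E)/2$.

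Define a law $\mathbb Q$ under which annihilation has its original probability in every state, but each birth is independently a birth of $B$ with probability $1/2+\epsilon$. We claim that $\mathbb Q(E)\ge1/2$.

First we count births. For each integer $k\in[W/8,n/2]$, consider the first step taken from a state with $S\le2k+1$. At that step $S\in\{2k,2k+1\}$, so these steps are distinct for different $k$. The step is a birth with probability
$$\frac{\rho S}{\rho S+AB}\ge\frac{\rho}{\rho+k}.$$
We may therefore couple the chain with independent Bernoulli variables $\xi_k$ of means $\rho/(\rho+k)$, such that $\xi_k=1$ forces a birth at this step if it is taken. With $y=n/\rho$,
$$\sum_k\mathbb E\,\xi_k\ge\int_{W/4}^{n/2}\frac{\rho\,dx}{\rho+x}=\rho\ln\frac{1+y/2}{1+\frac14\ln(1+y)}\ge\frac W4.$$
The last step uses $1+y/2\ge(1+y)^{1/2}$ and $1+\frac14\ln(1+y)\le(1+y)^{1/4}$. By Chebyshev's inequality, $\sum_k\xi_k\ge N$ except with probability $16/W$. On this event, $S$ cannot fall below $W/4$ before $N$ births have occurred.

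Next, by Kolmogorov's inequality, except with probability $N/W\le1/7$, the gap after $j$ births is less than $R-2\epsilon j$ for all $j\le N$. On this event the gap never reaches $R$. It also reaches $0$ before the $N$-th birth, because $2\epsilon N\ge R$. The claim follows.

Under $\mathbb P$, a birth is a birth of $B$ with probability $B/S$. Bounding relative entropy by the $\chi^2$-divergence, each birth contributes at most
$$\frac{(1/2+\epsilon-B/S)^2}{AB/S^2}\le12\epsilon^2$$
to the relative entropy $H$ of the stopped law $\mathbb Q$ with respect to $\mathbb P$. Thus $H\le12\epsilon^2N\le56(1+\Delta^2/W)$. The entropy inequality $\mathbb Q(E)\ln(1/\mathbb P(E))\le H+\ln2$ completes the proof. ∎

We now combine the bounds.

*Proof of Theorem 1.* We begin with the upper bound. If $\Delta\le10^4V$, then (3) gives $\Phi\le\Delta^2/V\le C\Delta^2/(W+\Delta)$, and Lemma 6 applies.

Suppose that $\Delta>10^4V$. Then $\Delta\ge\rho$, since otherwise $V\ge\rho\ln(1+\Delta/(2\rho))\ge\Delta/3$. Consequently $V\ge\rho\ln(1+n/(2\Delta))\ge\rho\lambda/3$. Lemma 7 gives
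$$u\le(90V/\Delta)^\Delta\le(1+\Delta/V)^{-\Delta/2}=e^{-\Phi/2}.$$

We turn to the lower bound. If $\Delta\le W/400$, then $\Delta\le V$ by (3). So $\Delta^2/W\le2\Phi$, and Lemma 9 applies. Otherwise $V\le W<400\Delta$, so $\Phi\ge c\Delta$, and we distinguish two cases.

If $\rho<n$, then (2) gives $\ln\Pi(n)\le5W$. By Lemma 8 and (3),
$$\ln(1/u)\le15W+\Delta\ln(6\Delta/V)\le C\Phi.$$

If $\rho\ge n$, then $W\ge n\ln2$, so $\Delta\ge cn$. The first $\Delta$ reactions are all births of $B$ with probability
$$\prod_{k=b}^{a-1}\frac{\rho k}{\rho(a+k)+ak}\ge\frac{\Delta!}{(3n)^\Delta}\ge e^{-C\Delta}.$$
The chain is then on the diagonal, where $u\ge1/2$. ∎

*Proof of Corollary 2.* Since $W$ increases with $\rho$, we have $W=\Omega(\log n)$. If $\Delta=\Omega(\sqrt{W\log n})$, then $\Phi\ge\frac12\min\{\Delta,\Delta^2/W\}=\Omega(\log n)$.

Conversely, suppose $\Delta=o(\sqrt{W\log n})$ along a subsequence. Then $\Delta=o(W)$, so $V\sim W$ by (3). Hence $\Phi\le\Delta^2/V=o(\log n)$ and $u\ge n^{-o(1)}$. ∎

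## 4 Sharp Thresholds

We now fix arbitrary rate constants in (1) and let $n\to\infty$. The gap $\Delta$ may have either sign. We write $L=\ln n$.

Births of $A$ and deaths of $B$ raise the gap, while births of $B$ and deaths of $A$ lower it. Accordingly, put
$$\sigma_+=\gamma_A+\mu_B,\qquad \sigma_-=\gamma_B+\mu_A.$$
Let $Z_t$ be a Poisson process of rate $\sigma_-$ minus an independent Poisson process of rate $\sigma_+$. Then $\mathbb E\,e^{\theta Z_t}=e^{t\Lambda(\theta)}$, where $\Lambda=\Lambda_A+\Lambda_B$ and
$$\Lambda_A(\theta)=\gamma_A(e^{-\theta}-1)+\mu_A(e^\theta-1),\qquad \Lambda_B(\theta)=\gamma_B(e^\theta-1)+\mu_B(e^{-\theta}-1).$$

If $\mu_A>0$, let $\theta^*$ be the positive solution of $\Lambda_A(\theta)=1$, and let $x^*=\Lambda'(\theta^*)$. If $\mu_A=0$, let $\theta^*=x^*=\infty$. Define
$$x_0=\sigma_--\sigma_+,\qquad I(x)=\sup_{0\le\theta<\theta^*}\big(\theta x-\Lambda(\theta)\big).$$
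For $x<x^*$, denote the maximizer by $\theta(x)$. It equals $0$ for $x\le x_0$, and it solves $\Lambda'(\theta)=x$ otherwise. The function $I$ vanishes up to $x_0$ and then increases strictly. Beyond $x^*$ it is affine with slope $\theta^*$.

**Theorem 10.** *Fix the rate constants, and consider initial states with $a,b\ge1$ and $n\to\infty$.*

*(i) There is a continuous function $\psi:[0,\theta^*)\to(0,\infty)$ with $\psi(0)=1$ such that, uniformly for $\Delta/L$ in compact subsets of $(-\infty,x^*)$,*
$$u\sim\psi\big(\theta(\Delta/L)\big)\;\mathbb P(Z_L\ge\Delta).$$

*(ii) Whenever $(\Delta-x_0L)/\sqrt L\to\infty$, we have $\ln u\sim-L\,I(\Delta/L)$.*

*(iii) If $\Delta-x_0L=\Omega(L)$, then with high probability $A(T)>0$ and $T=O\big(L/(\Delta-x_0L)\big)$. In particular, $T=O(1)$.*

For $\alpha>0$, let $\Delta_\alpha(n)$ be the least gap such that $u\le n^{-\alpha}$ for this gap and for all larger gaps at total population $n$.

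**Corollary 11.** *Let $\kappa$ solve $I(\kappa)=\alpha$. Then $\Delta_\alpha(n)=(\kappa+o(1))\ln n$. If $\kappa<x^*$, which always holds for the A-B protocol, then*
$$\Delta_\alpha(n)=\kappa\ln n-\frac{\ln\ln n}{2\,\theta(\kappa)}+O(1).$$

When both species have the same rates, we have $x_0=0$ and $\kappa>0$. The case $\alpha=1$ then answers the question of [7]. For the A-B protocol, $\kappa=2\rho\sinh\theta$, where $\theta>0$ solves
$$2\rho\,(\theta\sinh\theta-\cosh\theta+1)=\alpha.$$
For example, $\gamma=\delta$ and $\alpha=1$ give $\kappa\approx2.073$ and $1/(2\theta)\approx0.551$.

Part (i) also describes the transition window. If $\Delta=x_0L+y\sqrt{sL}+O(1)$ for a fixed $y$, then $u$ tends to the standard normal tail at $y$. Thus $\sqrt{\log n}$ is the relevant scale for constant failure probability, and $\log n$ is the scale for polynomially small failure probability.

We prove part (iii) first, then part (i), then part (ii).

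### 4.1 An Exponential Bound and the Consensus Time

Let $u_m$ be the probability that $A(t)\le m$ for some $t\le T$, so that $u_0=u$.

**Lemma 12.** *Fix $\theta\in(0,\theta^*)$ and $\eta>0$. For all $a,b\ge1$ and all integers $m\ge0$,*
$$u_m\le C\,n^{\Lambda(\theta)+\eta}\,e^{-\theta\Delta+Cm}.$$

*Proof.* We may decrease $\eta$ so that $r=\Lambda_A(\theta)+\eta/2$ is less than $1$. Put $p=\Lambda_B(\theta)+\eta/2$, and define
$$f(a,b)=e^{-\theta(a-b)}g(a)h(b),\qquad g(a)=\prod_{2|p|<i\le a}(1-p/i)^{-1},\qquad h(b)=\prod_{i=1}^b(1-r/i)^{-1}.$$
Then $g(a)=\Theta((a+1)^p)$ and $h(b)=\Theta((b+1)^r)$.

For $a>2|p|$ and $b\ge1$, births and deaths contribute $a\Lambda_A(\theta)+b\Lambda_B(\theta)+O(1)$ to $\mathcal Gf/f$. Annihilation contributes $(a-p)(b-r)-ab$. Hence
$$\mathcal Gf/f=-\eta(a+b)/2+O(1),$$
which is negative once $a$ exceeds some integer constant $M$.

Let $m'=\max\{m,M\}$. Since $e^{\theta b}h(b)$ is bounded away from zero, we have $f\ge ce^{-Cm}$ on all states with $a\le m'$. Lemma 4 with $\Omega=\{a>m',\ b\ge1\}$ and Markov's inequality give
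$$u_m\le Ce^{Cm}f(a,b)\le Ce^{Cm}e^{-\theta\Delta}(a+1)^p(b+1)^r.$$
For $a\le m'$, this bound holds trivially.

If $|\Delta|\le n/2$, this is the claim. If $\Delta>n/2$, we apply the displayed bound with a slightly larger $\theta$, which absorbs the polynomial factors. If $\Delta<-n/2$, the claimed bound exceeds $1$ for large $C$. ∎

*Proof of Theorem 10(iii).* Let $G=\Delta-x_0L$. We have $\Lambda(\theta)=x_0\theta+O(\theta^2)$ and $G=\Omega(L)$. So we can fix small $\theta$ and $\eta$ with $(\Lambda(\theta)+\eta)L-\theta\Delta\le-\theta G/2$. For $m=\lfloor cG\rfloor$ with $c$ small, Lemma 12 gives $u_m\le Ce^{-\theta G/4}=n^{-\Omega(1)}$.

While $A>m$, the count $B$ has drift at most $-(m-\gamma_B)B$. Therefore
$$\mathbb P\big(T>t\text{ and }A>m\text{ on }[0,t]\big)\le n\,e^{-(m-\gamma_B)t}.$$
For $t=2L/(m-\gamma_B)$, this is $1/n$. ∎

### 4.2 Comparison with a Random Walk

We view $u$ as a function of the gap that evolves with the count of $B$. For $m\ge0$ and $d\in\mathbb Z$, put $v_m(d)=u(m+d,m)$ if $d\ge-m$, and $v_m(d)=1$ otherwise. Thus $v_0$ is the indicator of $\{d\le0\}$. For $m\ge1$ and $m+d\ge1$, the equation $\mathcal Gu=0$ reads
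$$\begin{aligned}v_m(d)-v_{m-1}(d)={}&\frac{\gamma_A[v_m(d+1)-v_m(d)]+\mu_A[v_m(d-1)-v_m(d)]}{m}\\ &+\frac{\gamma_B[v_{m+1}(d-1)-v_m(d)]+\mu_B[v_{m-1}(d+1)-v_m(d)]}{m+d}.\end{aligned} \tag{4}$$

We compare (4) with the semigroup $P_tv(d)=\mathbb E\,v(d-Z_t)$, run in logarithmic time. Its generator is
$$\mathcal Kv(d)=\sigma_+[v(d+1)-v(d)]+\sigma_-[v(d-1)-v(d)].$$
Let $\ell_m=\ln(2m+1)$ and $t_m=\ell_m-\ell_{m-1}=1/m+O(m^{-2})$. Define the one-step error
$$\varepsilon_m=v_m-P_{t_m}v_{m-1}.$$
We use the norm $|v|_\theta=\sup_de^{\theta d}|v(d)|$, for which $|P_tv|_\theta\le e^{t\Lambda(\theta)}|v|_\theta$. Throughout this subsection, fix any $\theta_1\in(0,\theta^*)$.

**Lemma 13.** *For all $m\ge0$, $d\in\mathbb Z$, and $\theta\in[0,\theta_1]$,*
$$|v_m|_\theta\le C(m+1)^{\Lambda(\theta)+1/4}\qquad\text{and}\qquad 1-v_m(d)\le C(m+1)^Ce^{cd}.$$

*Proof.* First fix $\theta>0$. We claim that $e^{\theta d}v_m(d)\le C(m+1)^{\Lambda(\theta)+1/8}$. For $|d|<m$, this is Lemma 12. For $d\ge m$, Lemma 12 with a larger $\theta$ bounds the left side by $Ce^{-cm}$. For $d\le-m$, the left side is at most $e^{-\theta m}$.

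The claim is trivial for $\theta=0$. Since $\ln|v_m|_\theta$ is convex in $\theta$, interpolating between the points of a fine finite grid in $[0,\theta_1]$ gives the first bound uniformly.

The second bound needs proof only for $-m<d\le0$. There we use $1-u\le\mathbb P(B(T)=0)$ and apply Lemma 12 with the roles of the species exchanged. ∎

The main estimate is that the error is smaller than $v_m$ by a summable factor.

**Lemma 14.** *Let $\theta\in[0,\theta_1]$, and suppose that $|v_m|_\theta\le K(m+1)^\beta$ for all $m\ge0$. Then, for all $m\ge1$,*
$$\sum_de^{\theta d}|\varepsilon_m(d)|\le K'm^{\beta-3/2},$$
*where $K'$ depends only on the rates, $\theta_1$, $K$, and an upper bound on $|\beta|$.*

*Proof.* For $d>m^{1/4}$, use $|\varepsilon_m|\le v_m+P_{t_m}v_{m-1}$ and the first bound of Lemma 13, with an exponent in $(\theta_1,\theta^*)$. For $d<-m^{1/4}$, use $|\varepsilon_m|\le(1-v_m)+P_{t_m}(1-v_{m-1})$ and the second bound. Together these ranges contribute at most $Cm^Ce^{-cm^{1/4}}$.

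Now let $|d|\le m^{1/4}$. Since $|\varepsilon_m|\le1$, we may assume $m\ge16$. Put $E=m^\beta e^{-\theta d}$. Every value $v_{m'}(d')$ with $|m'-m|\le2$ and $|d'-d|\le2$ is $O(E)$. By (4),
$$v_{m'}(d')-v_{m'-1}(d')=O(E/m)\qquad\text{for }m'\in\{m,m+1\},\ |d'-d|\le1.$$
On the right side of (4), we can therefore replace $v_m$ and $v_{m+1}$ by $v_{m-1}$ at a cost of $O(Em^{-2})$. Replacing $1/(m+d)$ by $1/m$ costs $O(Em^{-7/4})$. Thus
$$v_m(d)=v_{m-1}(d)+\tfrac1m\mathcal Kv_{m-1}(d)+O(Em^{-7/4}).$$

The operator $\mathcal K$ is bounded in the norm $|\cdot|_\theta$. Expanding $P_{t_m}=e^{t_m\mathcal K}$ gives the same expression for $P_{t_m}v_{m-1}(d)$, with error $O(Em^{-2})$. Hence $e^{\theta d}|\varepsilon_m(d)|=O(m^{\beta-7/4})$. Summing over the $O(m^{1/4})$ values of $d$ proves the lemma. ∎

Lemmas 13 and 14 give, uniformly for $\theta\in[0,\theta_1]$,
$$\sum_de^{\theta d-\ell_m\Lambda(\theta)}|\varepsilon_m(d)|\le Cm^{-5/4}. \tag{5}$$
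For each fixed $m$, this series converges uniformly in $\theta$, because $e^{\theta d}\le1+e^{\theta_1d}$. Since $\theta_1$ was arbitrary, the formulas
$$\chi(\theta)=\sum_{m\ge1}\sum_de^{\theta d-\ell_m\Lambda(\theta)}\varepsilon_m(d),\qquad \psi(\theta)=1+(1-e^{-\theta})\chi(\theta)$$
define continuous functions on $[0,\theta^*)$, with $\psi(0)=1$.

**Lemma 15.** *The function $\psi$ is positive.*

*Proof.* Fix $\theta>0$, and put $U_m=\sum_de^{\theta d-\ell_m\Lambda(\theta)}v_m(d)$. Then $U_0=1/(1-e^{-\theta})$, and $U_m-U_{m-1}$ is the $m$-th term of the series for $\chi(\theta)$. So
$$\psi(\theta)=(1-e^{-\theta})\lim_{m\to\infty}U_m\ge0.$$

Suppose that the limit is zero, and that $|v_m|_\theta=O(m^\beta)$ for some $\beta\le\Lambda(\theta)+1/4$. Summing the bound of Lemma 14 over all indices larger than $m$ gives $U_m=O(m^{\beta-\Lambda(\theta)-1/2})$. Hence $|v_m|_\theta\le e^{\ell_m\Lambda(\theta)}U_m=O(m^{\beta-1/2})$.

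Starting from Lemma 13 and iterating, we find that $v_m(0)$ decays faster than every power of $m$. But $m$ consecutive annihilations lead from $(m,m)$ to $(0,0)$, so $v_m(0)\ge1/\Pi(m)$. This contradicts (2). ∎

*Proof of Theorem 10(i).* Let $\theta=\theta(\Delta/L)$, which stays in some interval $[0,\theta_1]$. We evaluate $\Lambda$ and its derivatives at $\theta$.

Let $\mathbb P^\theta$ be the law under which the two Poisson rates of $Z$ are $\sigma_-e^\theta$ and $\sigma_+e^{-\theta}$. Then
$$\mathbb P(Z_t=k)=e^{t\Lambda-\theta k}\,\mathbb P^\theta(Z_t=k).$$
Under $\mathbb P^\theta$, the characteristic function of $Z_t$ at $\omega$ has modulus $e^{-t\Lambda''(1-\cos\omega)}$. Fourier inversion gives the local central limit theorem
$$\sqrt{2\pi t\Lambda''}\;\mathbb P^\theta(Z_t=k)=\exp\Big(-\frac{(k-t\Lambda')^2}{2t\Lambda''}\Big)+o(1)\qquad(t\to\infty), \tag{6}$$
uniformly in $k$ and in $\theta\in[0,\theta_1]$.

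Put $\Sigma_t=\sum_{j\ge0}e^{-\theta j}\,\mathbb P^\theta(Z_t=\Delta+j)$. By (6) and the choice of $\theta$,
$$\mathbb P(Z_L\ge\Delta)=e^{-LI(\Delta/L)}\,\Sigma_L,\qquad \frac{c}{1+\theta\sqrt L}\le\Sigma_L\le1. \tag{7}$$
We have $\ell_b=\ln(n-\Delta+1)=L+O(L/n)$. The process $Z$ jumps between times $\ell_b$ and $L$ with probability $O(L/n)$, so $\Sigma_{\ell_b}=\Sigma_L+O(L/n)$.

Iterating the definition of $\varepsilon_m$ gives $v_b=P_{\ell_b}v_0+\sum_{m=1}^bP_{\ell_b-\ell_m}\varepsilon_m$. At the point $\Delta$, this identity reads
$$e^{\theta\Delta-\ell_b\Lambda}\,u=\Sigma_{\ell_b}+\sum_{m=1}^b\sum_de^{\theta d-\ell_m\Lambda}\varepsilon_m(d)\;\mathbb P^\theta(Z_{\ell_b-\ell_m}=\Delta-d).$$
By (5), the terms with $m>\sqrt b$ contribute $O(b^{-1/8})$. In all other terms, the probability is $O(L^{-1/2})$ by (6). So the double sum is $O(L^{-1/2})$. If $\Delta\le x_0L$, then $\theta=0$ and $\Sigma_L\ge c$, and we are done.

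Otherwise $\Delta=L\Lambda'$. For fixed $m$ and $d$, equation (6) shows that the probability in the double sum is asymptotic to $\mathbb P^\theta(Z_L=\Delta)$, which is $\Theta(L^{-1/2})$. By the uniform summability in (5), the double sum equals
$$(\chi(\theta)+o(1))\,\mathbb P^\theta(Z_L=\Delta).$$

It remains to check that $\mathbb P^\theta(Z_L=\Delta)/\Sigma_L=1-e^{-\theta}+o(1)$. Pass to a subsequence on which $\theta$ converges. By (6), the ratios $\mathbb P^\theta(Z_L=\Delta+j)/\mathbb P^\theta(Z_L=\Delta)$ are uniformly bounded and tend to $1$ for each fixed $j$. The assertion follows from dominated convergence if the limit of $\theta$ is positive, and from Fatou's lemma if it is zero.

We conclude that $u/\mathbb P(Z_L\ge\Delta)=\psi(\theta)+o(1)$. By Lemma 15, $\psi$ is bounded away from zero on $[0,\theta_1]$, which completes the proof. ∎

### 4.3 Large Gaps

Individual deaths create a second way to fail: one last individual of $B$ survives while $A$ dies out. This is the reason that $I$ is affine beyond $x^*$.

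**Lemma 16.** *Let $\mu_A>0$ and fix $\theta>\theta^*$. Then $v_m(d)\ge c\,e^{-\theta d_+}/\Pi(m)$ for all $m\ge1$ and $d\in\mathbb Z$.*

*Proof.* With probability at least $1/\Pi(m)$, only annihilations occur until $A=0$ (if $d\le0$) or until the state is $(d+1,1)$ (if $d\ge1$). So it suffices to show that $u(k,1)\ge ce^{-\theta k}$.

Put $q_k=1+\gamma_A+\mu_A+(\gamma_B+\mu_B)/k$. Dropping nonnegative terms from $\mathcal Gu=0$ gives
$$q_k\,u(k,1)\ge\gamma_A\,u(k+1,1)+\mu_A\,u(k-1,1).$$
Since $\Lambda_A(\theta)>1$, the sequence $e^{-\theta k}$ satisfies the reverse inequality for all $k$ above some constant $M$.

Choose $c>0$ so that $w(k)=u(k,1)-ce^{-\theta k}$ is nonnegative for $k\le M$. We have $\liminf_kw(k)\ge0$. If $w$ were negative somewhere, it would thus attain a negative minimum at some $k>M$. At that point $q_kw(k)\ge(\gamma_A+\mu_A)w(k)$, which is impossible because $q_k>\gamma_A+\mu_A$. ∎

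A cheaper failure loses part of the gap during the initial descent and uses Lemma 16 only for the rest.

**Lemma 17.** *Let $\mu_A>0$ and fix $\theta>\theta^*$. If $\Delta=O(L)$, then*
$$\ln u\ge-L\,I(x^*)-\theta\,(\Delta-x^*L)_+-O(\ln L).$$

*Proof.* Put $m_0=\lceil L^3\rceil$ and $j_\pm=\lfloor\sigma_\pm e^{\mp\theta^*}L\rfloor$. Then $j_--j_+=x^*L+O(1)$.

For $m_0<m\le b$, let *stage $m$* run from the first time that $B=m$ to the first time that $B=m-1$. Suppose the gap is $O(L)$ at the start of the stage. The weights of the jump chain give three estimates.

- A single annihilation leaves the gap unchanged. It has probability at least $\exp(-s/m-O(L/m^2))$.
- A death of $B$, or a birth of $A$ followed by an annihilation, raises the gap by one. These have total probability at least $(1-O(L/m))\,\sigma_+/m$.
- A death of $A$ followed by an annihilation, or a birth of $B$ followed by two annihilations, lowers the gap by one. These have total probability at least $(1-O(L/m))\,\sigma_-/m$.

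Prescribe $j_+$ stages that raise the gap and $j_-$ stages that lower it, and let all other stages leave it unchanged. The gap then stays $O(L)$, and the error factors multiply to $1-O(L^2/m_0)=1-o(1)$.

Let $H=\sum_{m_0<m\le b}1/m=L-O(\ln L)$ and $j=j_++j_-$. The sum of $1/(m_1\cdots m_j)$ over all tuples of distinct stages is at least $(H-j/m_0)^j\ge(H-1)^j$. So the chain reaches $B=m_0$ with gap $\Delta-j_-+j_+$ with probability at least
$$(1-o(1))\,e^{-sH}\,\frac{\sigma_+^{j_+}\sigma_-^{j_-}}{j_+!\,j_-!}\,(H-1)^j=\exp\big(L\Lambda(\theta^*)-L\theta^*x^*-O(\ln L)\big),$$
by Stirling's formula. The exponent is $-LI(x^*)-O(\ln L)$. Now apply Lemma 16 with $m=m_0$, and note that $\ln\Pi(m_0)=O(\ln L)$. ∎

*Proof of Theorem 10(ii).* By passing to subsequences, we may assume that $\Delta/L\to x\in[x_0,\infty]$. There are three cases.

1. *$x<x^*$.* With $\theta=\theta(\Delta/L)$, we have $\Delta/L-x_0=\Theta(\theta)$ and $LI(\Delta/L)=\Theta(\theta^2L)\to\infty$. The claim follows from part (i) and (7).

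2. *$\mu_A=0$ and $x=\infty$.* Lemmas 7 and 8 together with (2) give
$$\ln u=-\Delta\ln(\Delta/\lambda)+O(\Delta).$$
On the other hand, $LI(\Delta/L)=\Delta\ln(\Delta/L)+O(\Delta)$. If $\Delta\le\sqrt n$, then $\lambda=\Theta(L)$. If $\Delta>\sqrt n$, then both logarithms are asymptotic to $\ln\Delta$. In either case, $\ln u\sim-LI(\Delta/L)$.

3. *$\mu_A>0$ and $x\ge x^*$.* Here
$$LI(\Delta/L)=\theta^*\Delta-\Lambda(\theta^*)L+o(L),$$
and this quantity is $\Omega(L+|\Delta|)$. The upper bound on $\ln u$ follows from Lemma 12, letting $\theta\uparrow\theta^*$ and $\eta\downarrow0$ after $n\to\infty$. The lower bound follows from Lemma 17 if $x<\infty$, and from Lemma 16 and (2) if $x=\infty$, letting $\theta\downarrow\theta^*$. ∎

*Proof of Corollary 11.* The first claim follows from Theorem 10(ii), since $I$ is strictly increasing beyond $x_0$.

If $\kappa<x^*$, then Theorem 10(i), (6), and (7) give
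$$u=\Theta\big(L^{-1/2}e^{-LI(\Delta/L)}\big)$$
for $\Delta/L$ in a neighborhood of $\kappa$. In this neighborhood, the derivative of $LI(\Delta/L)$ with respect to $\Delta$ is $\theta(\Delta/L)$, which is bounded away from zero. At $\Delta=\kappa L-(\ln L)/(2\theta(\kappa))$, Taylor's formula gives $LI(\Delta/L)=\alpha L-\frac12\ln L+o(1)$. So $u$ crosses $n^{-\alpha}$ within $O(1)$ of this gap. ∎

## 5 Conclusions

We determined the failure probability of the A-B protocol up to absolute constants in the exponent, for all initial states and all rate constants. As $\gamma/\delta$ grows from a constant to $n$, the gap needed for majority consensus with high probability grows from $\Theta(\log n)$ to $\Theta(\sqrt{n\log n})$. For fixed rate constants we located this threshold within an additive constant. With unequal growth rates or individual deaths, we obtained its exact leading constant.

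The restriction in Theorem 10(i) cannot simply be removed. In the A-B protocol with $b=1$, Lemma 7 gives $u\le e^{O(n)}\Delta^{-\Delta}$, whereas $\mathbb P(Z_L\ge\Delta)=e^{O(n)}(L/\Delta)^\Delta$. The two agree only to leading order in the exponent.

Some finer questions remain. We have no closed form for $\psi$. When $\mu_A>0$ and $\Delta\ge x^*\ln n$, we determine the exponent of the failure probability but not its prefactor. Intraspecific and non-self-destructive competition, which [7] also considers, are not covered by our results.
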